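\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\def\IR{\mathbf R}
\def\IZ{\mathbf Z}
\def\eps{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[A short proof of Widmer's estimate]{Multiplicative Diophantine approximation: A short proof of Widmer's estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 11J13; 11J25; 11J54 Secondary 11H06; 11P21}

\keywords{Diophantine approximation, counting, Voronoi cell, Littlewood's conjecture}

\begin{abstract}
Widmer estimated the number of positive integers $q\leq Q$ with
$\|q\alpha\|\cdot\|q\beta\|<\eps$ in terms of the multiplicative Diophantine type of
$(\alpha,\beta)$. We give a short, self-contained proof of his theorem in its general form,
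with the constant $3^8$ in place of $3^{28}$. All we need from the geometry of numbers is that
the Voronoi cell of a lattice is a convex fundamental domain.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix two irrational real numbers $\alpha$ and $\beta$, and write $\|t\|$ for the distance from $t$
to $\IZ$. According to Littlewood's conjecture, $q\cdot\|q\alpha\|\cdot\|q\beta\|$ takes arbitrarily
small values as $q$ runs through the positive integers. To measure how quickly this can happen we
fix a non-increasing function $\phi:[1,\infty)\to(0,1/4]$ with
\begin{equation}\label{type}
q\cdot\|q\alpha\|\cdot\|q\beta\|\geq\phi(q)\qquad(q=1,2,3,\ldots).
\end{equation}
The real parameters $Q\geq1$, $\eps>0$ and $T>0$ are always subject to
\begin{equation}\label{range}
\eps/T^2\leq 1/e^2 .
\end{equation}
The set to be counted is
\begin{align*}
M_{\alpha,\beta}(\eps,T,Q)=\bigl\{(p_1,p_2,q)\in\IZ^3;\ &|p_1+q\alpha|\cdot|p_2+q\beta|<\eps,\\
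&\max\{|p_1+q\alpha|,|p_2+q\beta|\}\leq T,\ 0<q\leq Q\bigr\}.
\end{align*}

\begin{theorem}\label{main}
Assume \eqref{type} and \eqref{range}, and put $C_1=3^8$. Then
\[
\left||M_{\alpha,\beta}(\eps,T,Q)|-4\eps Q\left(\log\left(\frac{T^2}{\eps}\right)+1\right)\right|
\leq C_1(1+T)^2\log\left(\frac{T^2}{\eps}\right)\left(\frac{\eps Q}{\phi(Q)}\right)^{2/3}.
\]
\end{theorem}

With the larger factor $3^{28}(1+2T)^2$ in place of $C_1(1+T)^2$ this is the main theorem of
Widmer \cite[Theorem 1.1]{Widmer2017}. The purpose of this article is to give a simpler proof.
His two corollaries follow with smaller constants. The first is the case $T=1/2$, in which $q$
determines $p_1$ and $p_2$.

\begin{corollary}\label{half}
Assume \eqref{type}, let $0<\eps\leq1/(2e)^2$, and put $C_2=3^9$. Then the number $n(\eps)$ of
positive integers $q\leq Q$ with $\|q\alpha\|\cdot\|q\beta\|<\eps$ satisfies
\[
\bigl|n(\eps)-4\eps Q(1-\log(4\eps))\bigr|
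\leq C_2\log\left(\frac1\eps\right)\left(\frac{\eps Q}{\phi(Q)}\right)^{2/3}.
\]
\end{corollary}

This is an asymptotic formula as soon as $\eps Q\phi(Q)^2$ tends to infinity. The second corollary
concerns a sum which L\^e and Vaaler \cite{LeVaaler} showed to be $\gg Q(\log Q)^2$.

\begin{corollary}\label{sum}
Assume \eqref{type}, and put $C_3=3^{11}$. Then
\[
\sum_{1\leq q\leq Q}(\|q\alpha\|\cdot\|q\beta\|)^{-1}
\leq 2Q\left(\log\left(\frac{Q}{\phi(Q)}\right)\right)^2
+C_3\frac{Q}{\phi(Q)}\log\left(\frac{Q}{\phi(Q)}\right).
\]
\end{corollary}

Let us compare our argument with the earlier ones. Widmer counts lattice points in a region with
hyperbolic spikes. He removes two rectangles, and splits each of the four remaining parts into
triangular and hyperbolic prisms. He moves these by a diagonal flow, parameterises their boundaries
by Lipschitz maps, and bounds the first minima along the orbit of the lattice. The counting itself
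is done by \cite[Theorem 5.4]{Widmer2010}, whose proof requires a nearly orthogonal basis and the
successive minima. The later treatment of aligned boxes in \cite{Widmer2018} relies on the same
theorem. Fregoli \cite{Fregoli} extended the estimate to systems of linear forms and to weakly
admissible lattices, with unspecified constants, by a more elaborate partition combined with diagonal maps
and o-minimality.

From \cite{Widmer2017} we keep the lattice, and the idea of cutting the region into about
$\log(T^2/\eps)$ pieces, each treated at its own scale. Lemmas \ref{small} and \ref{empty} below
are versions of Lemmas 2.1 and 5.1 there. The simplification comes from Lemma \ref{count}, which
says that if a small box is free of non-zero lattice points, then each translate of it needed to
cover the boundary of a set adds at most $8$ to the counting error. It is proved in a few lines,
and it takes the place of the counting theorem, the flow and the parameterisations. Since it asks
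so little of the pieces, parallel slices will do.

Comparing a set with a union of lattice cells goes back to Gauss, and Voronoi cells have been used
for this before, e.g., by Fehnker \cite[Proposition 2.11]{Fehnker}, under a hypothesis on the
covering radius. The point of Lemma \ref{count} is that, by convexity, no bound on the diameter of
the cell is needed. We know of no reference for it, although it may well be folklore.

\section{Prerequisites}\label{prereq}

We abbreviate
\[
K=\frac{\eps Q}{\phi(Q)},\qquad L=\log\left(\frac{T^2}{\eps}\right)\geq2,
\]
and we set
\begin{align*}
\Lambda&=\{(p_1+q\alpha,\,p_2+q\beta,\,q);\ p_1,p_2,q\in\IZ\},\\
Z&=\{(x,y,z)\in\IR^3;\ |xy|<\eps,\ |x|\leq T,\ |y|\leq T,\ 0<z\leq Q\}.
\end{align*}
Then $\Lambda$ is a lattice of determinant $1$, and $|M_{\alpha,\beta}(\eps,T,Q)|=|\Lambda\cap Z|$.
With $h(x)=\min\{T,\eps/|x|\}$ and $h(0)=T$ we find
\[
\Vol Z=4Q\int_0^Th(x)\,dx=4\eps Q(L+1).
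\]
So our task is to bound $\bigl||\Lambda\cap Z|-\Vol Z\bigr|$. Since $\phi$ is non-increasing,
\eqref{type} gives
\begin{equation}\label{product}
|xyz|\geq\phi(Q)\qquad\text{for all }(x,y,z)\in\Lambda\text{ with }0<|z|\leq Q.
\end{equation}

\begin{lemma}\label{small}
Theorem \ref{main} holds when $K<1$.
\end{lemma}
\begin{proof}
On $Z$ we have $|xyz|<\eps Q<\phi(Q)$, so $\Lambda\cap Z$ is empty by \eqref{product}. As
$\phi(Q)\leq1/4$, we also have $\Vol Z\leq K(L+1)\leq2LK^{2/3}$.
\end{proof}

The next lemma is valid for every lattice of determinant $1$ in $\IR^3$.

\begin{lemma}\label{count}
Let $B=[-a,a]\times[-b,b]\times[-c,c]$, with $a,b,c>0$, and suppose $\Lambda\cap4B=\{0\}$. If
$S\subset\IR^3$ is bounded and measurable, and its boundary $\partial S$ is covered by $n$ translates
of $B$, then
\[
\bigl||\Lambda\cap S|-\Vol S\bigr|\leq8n.
\]
\end{lemma}
\begin{proof}
Consider the Euclidean norm $|(x,y,z)|_B=(x^2/a^2+y^2/b^2+z^2/c^2)^{1/2}$ and its Voronoi cell
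\[
P=\{u\in\IR^3;\ |u|_B\leq|u-v|_B\text{ for all }v\in\Lambda\}.
\]
As an intersection of half-spaces, $P$ is convex. The sets $v+P$ with $v\in\Lambda$ cover $\IR^3$,
and any two of them overlap only within a plane, so $\Vol P=\det\Lambda=1$. Moreover $B\subset P$,
because $|u|_B<2$ for $u\in B$, whereas $|v|_B>4$ for non-zero $v\in\Lambda$.

The set $S'=(\Lambda\cap S)+P$ has volume $|\Lambda\cap S|$. Let $u$ be a point of the symmetric
difference $S\triangle S'$. Then $u\in v+P$ for some $v\in\Lambda$ such that exactly one of $u$ and $v$
lies in $S$. Hence the segment from $u$ to $v$ contains a point $w\in\partial S$, and $u-w\in P$ since
$P$ is convex and contains $0$ and $u-v$. Thus $S\triangle S'\subset\partial S+P$. The latter set is
covered by $n$ translates of $B+P\subset P+P=2P$, and $\Vol(2P)=8$.
\end{proof}

\section{Slicing the counting domain}\label{slicing}

In view of Lemma \ref{small} we assume in this section and the next that $K\geq1$. Let
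$N=\lfloor L\rfloor$, and for $0\leq k\leq N$ put
\[
X_k=e^{-k}T,\qquad Y_k=\min\{T,\,e\eps/X_k\}.
\]
We partition $Z$ into the slices
\begin{align*}
S_k&=\{(x,y,z)\in Z;\ X_k/e<|x|\leq X_k\}\qquad(0\leq k<N),\\
S_N&=\{(x,y,z)\in Z;\ |x|\leq X_N\}.
\end{align*}
Each slice $S_k$ lies in the box
\[
R_k=[-X_k,X_k]\times[-Y_k,Y_k]\times[-Q,Q].
\]
For $k<N$ this follows from $|xy|<\eps$ and $|y|\leq T$. For $k=N$ it holds because
$e\eps/X_N=e^{N+1-L}T>T$, so that $Y_N=T$. Now we shrink these boxes, setting
\[
B_k=\frac1mR_k,\qquad\text{where}\quad m=\lceil4T+6K^{1/3}\rceil.
\]

\begin{lemma}\label{empty}
We have $\Lambda\cap4B_k=\{0\}$ for $0\leq k\leq N$.
\end{lemma}
\begin{proof}
Let $(x,y,z)\in\Lambda\cap4B_k$. Then $|z|\leq4Q/m\leq Q$, and
\[
|xyz|\leq\frac{64X_kY_kQ}{m^3}\leq\frac{64e\,\eps Q}{216K}<\phi(Q).
\]
By \eqref{product} this forces $z=0$. But then $x$ and $y$ are integers of modulus at most $4T/m<1$.
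\end{proof}

\begin{lemma}\label{cover}
For $0\leq k\leq N$ the boundary of $S_k$ is covered by $10m^2$ translates of $B_k$.
\end{lemma}
\begin{proof}
We drop the index $k$. A point of $\partial S$ lies in $R$, and either it satisfies $|y|=h(x)$ or it
lies on one of the six planes $z=0$, $z=Q$, $x=\pm X$, $x=\pm X/e$. Each of these planes meets $R$
in a rectangle that is covered by $m^2$ translates of $B$.

The boundary points with $|y|=h(x)$ lie in the four sets obtained from $\Gamma\times[0,Q]$ by changing
the signs of $x$ and $y$, where $\Gamma$ is the part of the graph of $h$ in $[0,X]\times[0,Y]$.
Along $\Gamma$ both $x/X$ and $-y/Y$ are non-decreasing, and their sum stays in $[-1,1]$. Dividing
this interval into $m$ equal parts, we cut $\Gamma$ into at most $m$ arcs, on each of which $x$ varies
by at most $2X/m$ and $y$ by at most $2Y/m$. Dividing $[0,Q]$ into $m$ equal parts as well, we see that
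$m^2$ translates of $B$ cover $\Gamma\times[0,Q]$. Altogether we have used $(6+4)m^2$ translates.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

By Lemmas \ref{empty} and \ref{cover} we can apply Lemma \ref{count} to each slice, with $n=10m^2$.
Since $N+1\leq3L/2$ and $m\leq4T+7K^{1/3}\leq7(1+T)K^{1/3}$, we obtain
\[
\bigl||\Lambda\cap Z|-\Vol Z\bigr|\leq80(N+1)m^2\leq5880\,(1+T)^2LK^{2/3}.
\]
As $5880<3^8$, the theorem follows.\qed

\section{Proof of Corollary \ref{sum}}

We argue as in \cite[Section 7]{Widmer2017}, with an integral instead of a dyadic sum. Put
$\delta=\phi(Q)/Q\leq1/4$ and $\ell=\log(1/\delta)>1$. By \eqref{type} we have $n(\eps)=0$ for
$\eps\leq\delta$, and for $\eps\leq1/32$ Corollary \ref{half} gives
$n(\eps)\leq\log(1/\eps)\bigl(4\eps Q+C_2(\eps/\delta)^{2/3}\bigr)$. Hence
\begin{align*}
\sum_{1\leq q\leq Q}(\|q\alpha\|\cdot\|q\beta\|)^{-1}
&\leq32Q+\int_0^{1/32}\frac{n(\eps)}{\eps^2}\,d\eps\\
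&\leq32Q+\int_\delta^1\log\left(\frac1\eps\right)
\left(\frac{4Q}{\eps}+\frac{C_2}{\delta^{2/3}\eps^{4/3}}\right)d\eps\\
&\leq32Q+2Q\ell^2+3C_2\ell/\delta .
\end{align*}
It remains to note that $32Q\leq8\ell/\delta$ and $8+3C_2<C_3$.\qed

\end{document}
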